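# Long-Lived Almost Inert Higgs Bosons at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

A second Higgs doublet that is odd under an approximate $\mathbb Z_2$ symmetry is pair produced at a rate fixed by gauge invariance. Searches for its prompt decays reach masses of a few hundred GeV. We show that the reach is much larger when the $\mathbb Z_2$ breaking is $\epsilon\sim10^{-9}$–$10^{-8}$, so that the lightest odd scalar travels a few millimeters. We derive an identity that gives its transverse mass spectrum from tabulated higgsino cross sections. We then obtain a parton-level lower bound on the acceptance of the CMS search for two displaced vertices, valid for any mixture of $hh$, $t\bar t$, $WW$ and $ZZ$ decays. For a nearly degenerate doublet with $c\tau\simeq5$ mm, Run 2 data exclude masses from 600 GeV to about 780 GeV. The projected $5\sigma$ reach is 870 GeV with 300 fb$^{-1}$ and 1.15 TeV with 3000 fb$^{-1}$.

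## 1 Introduction

The measured couplings of the 125 GeV Higgs boson leave little room for mixing with other scalars. A second doublet is consistent with this if an approximate $\mathbb Z_2$ symmetry suppresses its VEV, mixing and Yukawa couplings by a small parameter $\epsilon$. Gao, Luty and Neill [1] called the resulting scalars $\phi^0$, $A$ and $H^\pm$ "almost inert". These scalars are pair produced through electroweak gauge interactions and cascade to the lightest odd state, whose width is proportional to $\epsilon^2$.

Ref. [1] found the $5\sigma$ reach of multi-lepton searches for $10^{-4}\lesssim\epsilon\lesssim10^{-1}$ and $m_{\phi^0}<250$ GeV. It left out heavier $\phi^0$, whose production rate is low, and displaced decays. Later work on prompt decays used pair production through an off-shell Higgs boson, reaching 290 GeV [2], and same-sign trileptons, reaching charged Higgs masses of 400 GeV [3]. Final states with $b$ jets are useful when one scalar is light [4, 5].

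The closest work on displaced decays is that of Wang, Wang and Xu [6]. They recast an ATLAS search for the type I model with a long-lived pseudoscalar of mass 10–100 GeV. We know of no limit or projection for a long-lived almost inert scalar above the $hh$ threshold.

In this paper we treat that case. A heavy $\phi^0$ decays mostly to $hh$ or $t\bar t$. These final states are difficult when they are prompt, but they have almost no background when they are displaced. A cross section of 0.05 fb is then enough for discovery at the high luminosity LHC, and the accessible $\phi^0$ mass is more than four times the largest considered in Ref. [1]. The result holds for any ratio of fermion to vector couplings, whereas the searches of Ref. [1] each require a favorable ratio.

This gain is confined to roughly one decade in $\epsilon$, and we do not improve the reach for prompt decays. The calculation is analytic and uses no event simulation. Detector effects enter through a selection published by CMS for reinterpretation, and our approximations are listed in §3.2.

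In §2 we give the decays of the model. In §3 we derive the production spectrum, the acceptance and the yields. Our conclusions are in §4, and the appendix contains numerical checks.

## 2 The Model

The doublet $H_1$ is even and $H_2$ is odd. Following Ref. [1], the potential is

$$
\begin{aligned}
V={}&m_1^2|H_1|^2+m_2^2|H_2|^2+\tfrac12\lambda_1|H_1|^4+\tfrac12\lambda_2|H_2|^4+\lambda_3|H_1|^2|H_2|^2\\
&+\lambda_4|H_1^\dagger H_2|^2+\tfrac12\lambda_5\big[(H_1^\dagger H_2)^2+\text{h.c.}\big]+O(\epsilon).
\end{aligned}
\tag{2.1}
$$

We take the custodial limit $\lambda_4=\lambda_5$ with $\lambda_5<0$. Then $\phi^0$ is the lightest odd state. Writing $m$ for its mass, we have

$$
m_A=m_{H^\pm}=m+\Delta,\qquad 
\Delta\simeq\frac{|\lambda_5|v^2}{2m}=30\ \text{GeV}\,|\lambda_5|\,\frac{\text{TeV}}{m}.
\tag{2.2}
$$

A heavy doublet with moderate quartic couplings is therefore nearly degenerate.

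The width for $H^\pm\to\phi^0\ell\nu$ is $G_F^2\Delta^5/30\pi^3$ per light lepton, and that for $A\to\phi^0\nu\bar\nu$ is half of this per flavor. For $\Delta\ge3$ GeV both states have $c\tau<4\ \mu$m, far below the $\phi^0$ lifetimes of interest. All four production modes $H^\pm\phi^0$, $H^\pm A$, $A\phi^0$ and $H^+H^-$ thus give a $\phi^0$ pair and soft prompt particles.

Let $\epsilon_V$ and $\epsilon_f$ be the couplings of $\phi^0$ to vectors and fermions, in units of the Standard Model Higgs couplings. We also need the coupling $\phi^0hh$. In the basis where only $H_1$ has a VEV [7], let $\lambda_6=O(\epsilon)$ multiply $|H_1|^2(H_1^\dagger H_2+\text{h.c.})$. The $CP$-even fields have the interactions

$$
V\supset\lambda_6v^2h_1h_2+\tfrac12\lambda_1v\,h_1^3+\tfrac32\lambda_6v\,h_1^2h_2+\tfrac12\lambda_{345}v\,h_1h_2^2,
\tag{2.3}
$$

where $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$. The rotation $h_1=h-\epsilon_V\phi^0$, $h_2=\phi^0+\epsilon_Vh$ removes the mixing if $\lambda_6v^2=\epsilon_V(m_h^2-m^2)$. Using $\lambda_1v^2=m_h^2$, it leaves

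$$
V\supset-\frac{\epsilon_Vm^2}{2v}\,\xi\,\phi^0h^2,\qquad \xi=3-\frac{2\lambda_{345}v^2}{m^2}.
\tag{2.4}
$$

The sum of the two-body widths to $WW$, $ZZ$, $hh$ and $t\bar t$ is then

$$
\Gamma=\frac{3m^3}{8\pi v^2}\,\epsilon_{\rm eff}^2,\qquad
\epsilon_{\rm eff}^2=\epsilon_V^2\,\frac{2F_W+F_Z+\xi^2\beta_h}{12}+\epsilon_f^2\,\frac{m_t^2}{m^2}\,\beta_t^3 .
\tag{2.5}
$$

Here $\beta_X=\sqrt{1-4m_X^2/m^2}$ and $F_V=\beta_V(1-4m_V^2/m^2+12m_V^4/m^4)$. For large $m$ the bosonic modes are in the ratio $hh:WW:ZZ=9:2:1$. Numerically,

$$
c\tau=1.0\ \text{mm}\left(\frac{10^{-8}}{\epsilon_{\rm eff}}\right)^2\left(\frac{\text{TeV}}{m}\right)^3 .
\tag{2.6}
$$

We call a daughter $X=W,Z,t,h$ *hadronic* if its decay chain ends in quarks only. The probabilities for this are 0.674, 0.699, 0.674 and 0.72, respectively [8]. All of them are at least

$$
B=0.674,
\tag{2.7}
$$

and this will let us treat the four decay modes together.

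## 3 Benchmark Studies

We consider $600\ \text{GeV}\le m\le1200$ GeV at $\sqrt s=13$ TeV. We neglect $\Delta$ in the kinematics and estimate its effect in §3.4.

### 3.1 Transverse Mass Spectrum

A degenerate higgsino is a Dirac fermion with the same gauge charges as $H_2$. Both are produced through the same $s$-channel currents. Let $L(\hat s)\,d\hat s$ be the hadronic cross section for a massless Dirac doublet with pair mass squared $\hat s$, summed over charge states. With $u_m=\sqrt{1-4m^2/\hat s}$, the standard fermion and scalar cross sections are

$$
\sigma_F(m)=\int d\hat s\,L\,\frac{u_m(3-u_m^2)}{2},\qquad
d\sigma=d\hat s\,L\,\frac{3}{16}\,u_m^3\sin^2\theta\,d\cos\theta .
\tag{3.1}
$$

Let $q$ be the transverse momentum of either scalar and $\mu=\sqrt{m^2+q^2}$ its transverse mass. Then $u_m^2\sin^2\theta=4q^2/\hat s$ and $u_m|\cos\theta|=u_\mu$. Using $|du_\mu/d\mu^2|=2/(\hat s\,u_\mu)$ and adding both signs of $\cos\theta$, we find

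$$
\frac{d\sigma}{d\mu^2}=3q^2\int_{4\mu^2}\frac{d\hat s\,L}{\hat s^2u_\mu},\qquad
-\frac{d\sigma_F(\mu)}{d\mu^2}=12\mu^2\int_{4\mu^2}\frac{d\hat s\,L}{\hat s^2u_\mu}.
\tag{3.2}
$$

The two integrals are the same, so

$$
\boxed{\ \frac{d\sigma}{d\mu}=-\frac14\left(1-\frac{m^2}{\mu^2}\right)\sigma_F'(\mu),\qquad
\sigma(m)=\frac{m^2}{2}\int_m^\infty\frac{d\mu}{\mu^3}\,\sigma_F(\mu).\ }
\tag{3.3}
$$

A table of total higgsino cross sections therefore determines the scalar spectrum. QCD corrections to the total rates only change $L$, so the second relation holds to all orders in QCD. The first assumes that the pair has no transverse recoil.

The NLO+NLL cross sections for degenerate higgsinos, summed over modes, are [9]

| $\mu$ (GeV) | 700 | 800 | 900 | 1000 | 1100 | 1200 |
|---|---|---|---|---|---|---|
| $\sigma_F$ (fb) | 6.90 | 3.46 | 1.81 | 0.969 | 0.538 | 0.299 |

For the yields we use

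$$
\sigma_F(\mu)=0.969\ \text{fb}\times e^{-(\mu-1000\ \text{GeV})/170\ \text{GeV}}.
\tag{3.4}
$$

This reproduces the drop in $\sigma_F$ across the last two intervals and underestimates it across the first three. Above 1200 GeV it is an extrapolation.

### 3.2 2 Displaced Vertices

CMS has searched for pairs of vertices inside the beam pipe using 140 fb$^{-1}$ [10, 11]. No event was seen with transverse vertex separation $d_{VV}>0.4$ mm. For reinterpretation, CMS gives the following generator-level selection:

- There are at least four jets, and the jets with $p_T>40$ GeV have $H_T>1200$ GeV. (The threshold was lower in the early data.)
- Each long-lived particle decays at a transverse distance $d$ between 0.1 and 20 mm.
- The quarks and charged leptons from each decay with impact parameter above 0.1 mm have $\sum p_T>350$ GeV, where $b$ quarks are weighted by 0.65.
- $d_{VV}>0.4$ mm.

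Jets and decay products must have $p_T>20$ GeV and $|\eta|<2.5$. CMS finds that this selection reproduces the full efficiency to about 20% in models with efficiency above 10%. We tighten the last requirement to $d_{VV}>0.7$ mm.

We apply the selection with three approximations.

1. Production has leading-order kinematics, and $\phi^0$ has only the two-body decays in Eq. (2.5).
2. The quarks from a hadronic daughter share its impact parameter and deliver at least $12/13$ of its $p_T$ to the sums above. The deficit allows for soft quarks, neutrinos from $b$ decays and out-of-cone radiation.
3. The remaining losses are covered by a factor $f=0.8$. This allows 10% for the $\eta$ and jet-counting cuts, and 10% for the difference between vertex efficiencies in data and simulation [11].

We keep only events with at least three hadronic daughters, and hence at least six quarks. We ignore the contributions of non-hadronic daughters and of initial-state radiation.

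Under these approximations, an event passes if each $\phi^0$ satisfies two conditions:

- **(a)** Its hadronic daughters have total scalar $p_T$ of at least $S_0=650$ GeV.
- **(b)** It decays at $0.35\ \text{mm}<d<20$ mm, and its daughters have impact parameters above 0.1 mm.

Indeed, (a) gives $H_T\ge1200$ GeV and a weighted sum of at least $0.65\times600=390$ GeV at each vertex. The two scalars are back to back in the transverse plane, so (b) gives $d_{VV}>0.7$ mm.

### 3.3 Acceptance

We now show that at fixed $\mu$, for any branching ratios of $\phi^0$, the acceptance is at least

$$
\boxed{\ \mathcal A(\mu)=f\left[B^4\,(p\,g)^2+4B^3(1-B)\,(p\,g)(p_1g_1)\right].\ }
\tag{3.5}
$$

The factors $p$ and $p_1$ describe condition (a) for two hadronic daughters and for one. With $\beta=\beta_t$, we have $p=1$ for $q\ge S_0$. For $q<S_0$,

$$
p=\frac12\left[\sqrt{1-\frac{S_0^2}{\beta^2\mu^2}}+\sqrt{1-\frac{S_0^2-q^2}{\beta^2m^2}}\,\right]
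\tag{3.6}
$$

if $\beta\mu\ge S_0$, and $p=0$ otherwise. For one daughter,

$$
p_1=\frac{1-x_0}{2},\qquad x_0=\frac{2S_0-q}{\beta\mu}\ \text{ clipped to }[0,1].
\tag{3.7}
$$

The factors $g=G(d_*)$ and $g_1=G(\rho d_*)$ describe condition (b), where

$$
G(x)=\max\left\{0,\ E_2(x/\ell)-e^{-20\,\text{mm}/\ell}\right\},\qquad \ell=\frac{q}{m}\,c\tau,
\tag{3.8}
$$

$$
d_*=\max\left\{0.35,\ 0.1\,\frac{\mu+q}{\beta m}\right\}\ \text{mm},\qquad
\rho=\frac{2\arccos x_0}{\pi(1-x_0)} .
\tag{3.9}
$$

Here $E_2(a)=\int_a^\infty e^{-t}(1-a/t)\,dt$ is the exponential integral.

**Kinematics.** Since $\phi^0$ is a scalar, its decay axis $\vec n$ in the rest frame is isotropic. Take $x$ along its transverse momentum and $z$ along the beam. The daughters have transverse momenta

$$
\vec k_\pm=\tfrac12\left(q\pm\beta_X\mu\,n_x,\ \pm\beta_Xm\,n_y\right).
\tag{3.10}
$$

Each sufficient condition derived below remains sufficient when $\beta_X$ is increased. We may therefore use the smallest value, $\beta=\beta_t$, for every mode.

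**Transverse momentum.** Let $S=|\vec k_+|+|\vec k_-|$. The triangle inequality gives $S\ge q$, so (a) is automatic for two hadronic daughters when $q\ge S_0$.

For $q<S_0$, the set $S=S_0$ is an ellipse in the $\vec k_+$ plane. Its foci are the origin and $(q,0)$, and its semi-axes are $S_0/2$ and $\sqrt{S_0^2-q^2}/2$. Hence $S\ge S_0$ exactly when

$$
a_xn_x^2+a_yn_y^2\ge1,\qquad a_x=\frac{\beta^2\mu^2}{S_0^2},\qquad a_y=\frac{\beta^2m^2}{S_0^2-q^2}.
\tag{3.11}
$$

For $\beta\mu\ge S_0$ we have $a_y\ge a_x\ge1$. At fixed azimuth $\psi$ of $\vec n$, the probability of (3.11) is $\sqrt{1-1/C}$, with $C=a_x\cos^2\psi+a_y\sin^2\psi$. This is concave in $C$, so it is at least

$$
\cos^2\psi\sqrt{1-1/a_x}+\sin^2\psi\sqrt{1-1/a_y}.
$$

Averaging over $\psi$ gives Eq. (3.6).

**Displacement.** A daughter has impact parameter $d\,|k_y|/|\vec k|$, and $|\vec k|\le(\mu+q)/2$. Condition (b) therefore holds if $d<20$ mm and $d\,|n_y|>d_*$. The variable $t=|n_y|$ is uniform on $[0,1]$, and $d$ is independent of it and exponential with mean $\ell$. The probability is

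$$
\int_{d_*}^{20\,\text{mm}}\frac{dx}{\ell}\,e^{-x/\ell}\left(1-\frac{d_*}{x}\right)\ge G(d_*).
\tag{3.12}
$$

The two conditions both depend on $\vec n$, so we must check their correlation. Write $n_x=\sqrt{1-t^2}\cos\chi$ with $\chi$ uniform. Since $a_y\ge a_x$, the left side of (3.11) is nondecreasing in $t$ for every $\chi$. The probability of the displacement condition is also nondecreasing in $t$. By Chebyshev's inequality for two nondecreasing functions, the joint probability is at least the product $p\,g$.

**One hadronic daughter.** Here $|\vec k|\ge k_x$, so (a) holds if $n_x\ge x_0$. This has probability $p_1$. At fixed $t$ its probability is at most $\arccos(x_0)/\pi=\rho p_1$, and so

$$
P\left(n_x\ge x_0,\ t>c\right)\ge p_1(1-\rho c).
\tag{3.13}
$$

Setting $c=d_*/d$ and integrating as in Eq. (3.12) gives the lower bound $p_1g_1$.

**Decay modes.** Discarding a hadronic daughter cannot help an event pass. We can thus discard daughters at random until each is retained with probability exactly $B$. Four daughters are then retained with probability $B^4$, and exactly three with probability $4B^3(1-B)$. The two scalars decay independently at fixed $\mu$, which gives Eq. (3.5).

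### 3.4 Signal Yields

For integrated luminosity $\mathcal L$, the expected number of events is at least

$$
N=\mathcal L\int_m^\infty d\mu\,\frac{d\sigma}{d\mu}\,\mathcal A(\mu).
\tag{3.14}
$$

Table 1 gives this integral, evaluated by the quadrature described in the appendix.

| $m$ (GeV) | $c\tau=0.5$ mm | 1 mm | 2 mm | 5 mm | 10 mm | 20 mm | 50 mm |
|---|---|---|---|---|---|---|---|
| 600 | 1.0 | 2.7 | 4.9 | 6.4 | 4.8 | 2.3 | 0.57 |
| 700 | 0.55 | 1.7 | 3.2 | 4.6 | 4.0 | 2.2 | 0.61 |
| 800 | 0.28 | 0.90 | 1.8 | 2.9 | 2.7 | 1.7 | 0.52 |
| 900 | 0.14 | 0.47 | 1.0 | 1.7 | 1.6 | 1.1 | 0.37 |
| 1000 | 0.07 | 0.24 | 0.54 | 0.92 | 0.95 | 0.66 | 0.23 |
| 1100 | 0.03 | 0.12 | 0.28 | 0.50 | 0.53 | 0.39 | 0.14 |
| 1200 | 0.02 | 0.06 | 0.15 | 0.27 | 0.30 | 0.23 | 0.09 |

**Table 1.** Lower bound on the signal yield at 140 fb$^{-1}$, under the approximations of §3.2.

With no observed events, the 95% CL limit is 3.0 signal events. A 20% efficiency uncertainty raises it to $3.0\,(1+3.0\times0.2^2/2)=3.2$ [12]. Interpolating in Table 1, masses from 600 GeV to about 780 GeV are excluded for $c\tau\simeq5$ mm.

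CMS expects fewer than one two-vertex background event in 101 fb$^{-1}$, and 3% of its background has $d_{VV}>0.7$ mm [11]. We take 0.03 events per 101 fb$^{-1}$ and assume that this rate and the signal efficiency persist at high luminosity. As in Ref. [1], we use the significance [13]

$$
Z=\sqrt{2\left[(N+N_B)\ln(1+N/N_B)-N\right]} .
\tag{3.15}
$$

At 300 fb$^{-1}$, $N_B=0.09$ and $Z=5$ requires $N=4.3$. At 3000 fb$^{-1}$, $N_B=0.9$ and it requires $N=8.1$. These correspond to entries of 2.0 and 0.38 in Table 1. The largest discoverable masses are about 870 GeV and 1.15 TeV.

These numbers respond to the approximations as follows.

- **Range of the CMS validation.** For events with four hadronic daughters, our efficiency is at least 16% at $c\tau=5$ mm, within the range tested by CMS. These events alone give an exclusion up to 710 GeV and a high luminosity reach of 1.08 TeV. For events with three hadronic daughters, and near the ends of the projected lifetime ranges, our bound can fall below 10%. There we are extrapolating the CMS prescription.
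- **Normalization.** Halving every yield lowers the high luminosity reach to 1.04 TeV. The present exclusion is less robust, and would survive only at $m\simeq600$ GeV.
- **Mass splitting.** To first order in $\Delta/m$, the $\phi^0$ inherits the velocity of its parent on average. Treating both parents as heavy rescales $\mu$ by $1+\Delta/m$ and multiplies the integrand by about $\exp[-(\mu/m)\Delta/170\ \text{GeV}]$. We estimate that $\Delta=10$ GeV lowers the mass limits by up to 20 GeV.

## 4 Conclusions

We have extended the LHC reach for almost inert Higgs bosons to heavy, long-lived scalars. Eq. (3.3) fixes the production spectrum, and Eq. (3.5) bounds the acceptance for every mixture of the two-body decay modes. Table 2 summarizes the results.

| $m$ (GeV) | Excluded $c\tau$ (mm) | Excluded $\epsilon_{\rm eff}/10^{-9}$ | $5\sigma$ $c\tau$ (mm) | $5\sigma$ $\epsilon_{\rm eff}/10^{-9}$ |
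|---|---|---|---|---|
| 600 | 1.3–15 | 5.6–19 | 0.5–50 | 3.0–30 |
| 700 | 2–13 | 4.7–12 | 0.5–50 | 2.4–24 |
| 800 | – | – | 0.6–50 | 2.0–18 |
| 900 | – | – | 0.9–45 | 1.7–12 |
| 1000 | – | – | 1.5–35 | 1.7–8.2 |
| 1100 | – | – | 3–20 | 1.9–5.0 |

**Table 2.** Ranges excluded at 95% CL with 140 fb$^{-1}$, and discoverable with 3000 fb$^{-1}$, for a nearly degenerate doublet with $\phi^0$ lightest. The ranges are interpolated from Table 1 and converted using Eq. (2.6).

Existing data already test the model at three times the largest $\phi^0$ mass considered in Ref. [1], and the high luminosity LHC can discover it above 1 TeV.

We expect a full detector simulation to give stronger limits, because we have discarded much of the signal. CMS excludes cross sections above 0.08 fb for its own benchmarks [11]. By Eq. (3.3) this corresponds to $m\simeq950$ GeV, although we have not shown that our final states reach that efficiency. Spectra with $A$ or $H^\pm$ lightest, and decays outside the beam pipe, require separate studies.

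## Appendix A: Numerical Checks

**Quadrature.** For $q\ge S_0$ we use two-point Gauss–Laguerre quadrature with the exponential weight (3.4). The nodes lie 100 GeV and 580 GeV above $\mu_c=\sqrt{m^2+S_0^2}$, with weights 0.854 and 0.146. For $q<S_0$ we integrate the kinematic factors in four steps and evaluate $g$ and $g_1$ near the mean $q$.

As an example, take $m=700$ GeV and $c\tau=5$ mm, so that $\beta=0.869$ and $\mu_c=955$ GeV. The two nodes give

| $\mu$ (GeV) | $q$ (GeV) | weight $d\sigma$ (fb) | $g$ | $p_1$ | $g_1$ |
|---|---|---|---|---|---|
| 1055 | 789 | 0.151 | 0.77 | 0.22 | 0.72 |
| 1535 | 1366 | 0.036 | 0.70 | 0.50 | 0.70 |

The integrand of Eq. (3.14), divided by $fB^4$, is $p\,g\,(p\,g+1.93\,p_1g_1)$. The nodes contribute 0.125 fb and 0.035 fb, and the region $q<S_0$ contributes 0.041 fb. Since $\mathcal LfB^4=23.1$ fb$^{-1}$, the yield is 4.6 events.

**Pseudorapidity.** For a scalar at rapidity $y$, massless daughters are distributed as

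$$
dN=\frac{m^2\,d\eta\,d\varphi}{2\pi\left[\mu\cosh(\eta-y)-q\cos\varphi\right]^2}.
\tag{A.1}
$$

The mean number with $|\eta|>2.5$ is approximately $4e^{-5}(m/\mu)^2\cosh2y$. For $\mu=1.3\,m$ this is 1.6% at $y=0$ and 6% at $|y|=1$. Pairs with invariant mass near 2 TeV are produced centrally, so this estimate supports the 10% allowance in §3.2.

**Comparison with CMS.** The CMS dijet benchmark is a pair of scalars that each decay to two light quarks. At $m=800$ GeV, the limit of 0.08 fb for $1\le c\tau\le25$ mm implies an efficiency of at least 27% throughout that range. With $B=\beta=1$ and a representative $q=0.7\,m$, Eq. (3.5) gives 6% at 1 mm and 19% at 25 mm. Both values lie below the CMS efficiency, as a lower bound should.
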